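\documentclass[aps,12pt,nofootinbib]{revtex4}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\B{{\rm Br}_{new}}

\begin{document}

\title{\Large Sizing up the Higgs in Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higgs signal strengths cannot distinguish the Standard Model (SM) from a theory
with uniformly larger couplings and a compensating branching ratio $\B$ into
unobserved final states. We show that existing data on Higgs pair production in
vector boson fusion remove this degeneracy. These data measure a ratio of $hhVV$
and $hVV$ couplings that is independent of the total width, and for an
electroweak doublet that ratio fixes the absolute $hVV$ coupling $a$. We do not
assume $a\le1$ or use loop effects in precision observables. For a universal
coupling shift induced by a dimension-six operator, on-shell data alone give
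$\Gamma_h=4.3^{+1.4}_{-1.2}$~MeV, compared with the ATLAS off-shell result
$3.6^{+2.1}_{-1.6}$~MeV. Together they give $\Gamma_h=4.1^{+1.1}_{-1.0}$~MeV.
For a wider class of doublet theories the joint fit gives $a<1.13$, $\B<0.24$
and $\Gamma_h<6.9$~MeV at $95\%$ C.L. The fits use Gaussian approximations to
published results, and we estimate their sensitivity to the assumptions made.
\end{abstract}
\maketitle

\section{Introduction}

The final Run 2 combinations of ATLAS and CMS each determine the overall Higgs
event rate to about $5\%$ \cite{ATLAS26,CMS26}. The absolute size of the Higgs
couplings is much less well known. Every single-Higgs rate is a cross section
times a branching ratio, so a common increase of the couplings can be hidden by
an additional decay mode.

The global analysis of Espinosa, Grojean, M\"uhlleitner and Trott \cite{EGMT}
treated the two effects separately. It fitted the vector and fermion couplings
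$(a,c)$ with no additional decays, and it limited an additional branching ratio
to $0.37$ with $a=c=1$. Our aim is to determine the couplings and this branching
ratio at the same time. Direct searches now limit the part that appears as
missing energy to $0.107$ for SM production \cite{ATLASinv}, but they do not
cover decays that are lost in the QCD background.

Three methods are in use for the total. The first imposes $a\le1$
\cite{Duhrssen,DL}, with which ATLAS limited undetected decays to $0.12$
\cite{ATLAS22}. This excludes the degenerate direction by assumption. The second
extracts $a$ from electroweak precision data (EWPD), as in Ref.~\cite{EGMT}, and
has recently given the width to about $10\%$ \cite{Gfitter}. It requires that the
Higgs loop be the only new contribution to the oblique parameters. We do not
improve on either number under its own assumption. Without these assumptions the
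best constraint comes from the third method, off-shell production \cite{KP,CM},
for which ATLAS reports $\Gamma_h=3.6^{+2.1}_{-1.6}$~MeV
\cite{ATLAS26}.\footnote{CMS found $3.0^{+2.0}_{-1.5}$~MeV, with a $95\%$ C.L.
limit of $7.3$~MeV \cite{CMS24}. That result has been superseded by
Ref.~\cite{CMSoff}, which is not included in our fits or numerical comparisons.
For the model dependence of the method, see Refs.~\cite{ES,Logan,SW}.}

We add a fourth method, based on the recent ATLAS and CMS combination of pair
production searches \cite{HH}. Its observed error on $a^2$ is $0.15$, against
$0.24$ for the ATLAS off-shell measurement, and the two can be combined. The
price is an assumption on the doublet structure of the Higgs, which we state
precisely below.

The theoretical ingredients are known. The sensitivity of vector boson fusion
(VBF) to the $hhVV$ coupling was developed in Refs.~\cite{CGMPR,BCR}. The
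dimension-six relation between that coupling and $a$ appears in
Refs.~\cite{SILH,CGMPR} and was proposed as a test of the doublet hypothesis in
Ref.~\cite{GLSS}. Amplitudes that grow with energy have been advocated as probes
of Higgs couplings \cite{CE,HLRR}, and of the degenerate direction in particular
at the LHC \cite{Azatov} and at a muon collider \cite{FM}. What is new here, to
our knowledge, is the determination of the width from on-shell single and double
Higgs rates, Eq.~(\ref{master}), and the limits that follow from it.

Section~\ref{framework} derives this relation, and Section~\ref{data} describes
our use of the data. The fits are presented in Section~\ref{results} and their
stability is examined in Section~\ref{robust}. Section~\ref{concl} contains our
conclusions.

\section{Theoretical Framework}\label{framework}

We use the custodially symmetric chiral Lagrangian of Refs.~\cite{CGMPR,EGMT},
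\begin{align}
{\cal L}={}&\frac12(\partial_\mu h)^2-\frac12m_h^2h^2-d_3\frac{m_h^2}{2v}h^3
+\frac{v^2}{4}F(h)^2\,{\rm Tr}(D_\mu\Sigma^\dagger D^\mu\Sigma)\nonumber\\
&-\sum_f m_f\bar ff\left(1+c\,\frac hv+c_2\frac{h^2}{v^2}\right)+\cdots,
\qquad F^2=1+2a\,\frac hv+b\,\frac{h^2}{v^2}+\cdots .
\label{Leff}
\end{align}
Here $\Sigma$ is the Goldstone matrix, $v=246$~GeV, and the fermion term is
written in unitary gauge. The experiments denote $a,b,c,d_3$ by
$\kappa_V,\kappa_{2V},\kappa_F,\kappa_\lambda$. We allow a fraction $\B$ of
decays into final states that enter none of the analysed channels. The states
responsible are taken to be too weakly coupled to affect production.

\subsection{The flat direction}

Consider the rescaling
\be
(a,c,d_3)\to k\,(a,c,d_3),\qquad (b,c_2)\to k^2(b,c_2),\qquad
1-\B\to\frac{1-\B}{k^2}.
\label{scale}
\ee
At leading electroweak order, single-Higgs amplitudes are linear in $(a,c)$. The
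pair production amplitudes in VBF and in gluon fusion have the form
\be
{\cal M}_{\rm VBF}=a^2{\cal M}_1+b\,{\cal M}_2+a\,d_3{\cal M}_3,\qquad
{\cal M}_{gg}=c^2{\cal M}_4+c_2{\cal M}_5+c\,d_3{\cal M}_6,
\label{amps}
\ee
where the ${\cal M}_i$ do not depend on these couplings. The differential cross
section for $n=1,2$ Higgs bosons therefore scales as $k^{2n}$. All SM partial
widths scale as $k^2$, so their ratios are unchanged and each visible branching
ratio scales as $k^{-2}$. Every single and double Higgs event distribution is
thus invariant under Eq.~(\ref{scale}). QCD corrections preserve this property.

Pair production by itself consequently cannot determine the width. It does
measure a new invariant,
\be
r\equiv b/a^2 .
\ee
To see how, take $c=a$, which is the direction the single-Higgs data leave open.
(We release $c$ in Section~\ref{freec}.) All signal strengths then equal
\be
\mu=a^2(1-\B),\qquad\text{and}\qquad
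\frac{\Gamma_h}{\Gamma_{SM}}=\frac{a^2}{1-\B}=\frac{a^4}{\mu}.
\label{mu}
\ee
With $\ell\equiv d_3/a$, the VBF pair yield in any decay channel and any bin is
proportional to
\be
(1-\B)^2\,|{\cal M}_{\rm VBF}|^2
=\mu^2\,|{\cal M}_1+r\,{\cal M}_2+\ell\,{\cal M}_3|^2 .
\label{yield}
\ee
Up to the measured factor $\mu^2$, this is the signal that the experiments
simulate for $\kappa_V=1$, $\kappa_{2V}=r$, $\kappa_\lambda=\ell$ and SM decays.
Their constraint on $\kappa_{2V}$ is therefore a constraint on $r$ for any value
of the width, and no acceptance has to be recomputed.

\subsection{Fixing the normalization}

Suppose now that $h$ belongs to a doublet $H$. Choose the radial field $\phi$ so
that the $W$ mass is $g\phi/2$. The custodially symmetric terms with two
derivatives can then be written as
\be
{\cal L}=\frac{(\partial_\mu\phi)^2}{2A(y)}
+\frac{\phi^2}{4}{\rm Tr}(D_\mu\Sigma^\dagger D^\mu\Sigma),
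\qquad y=\frac{\phi^2}{v^2}=F^2 .
\label{doublet}
\ee
Regularity at $H=0$ requires $A(0)=1$, and a term $y^n$ in $A$ first arises at
dimension $4+2n$. The canonical field obeys $d\phi/dh=\sqrt A$. Hence
\be
\frac{dy}{dh}=\frac2v\sqrt{yA},\qquad
\frac{d^2y}{dh^2}=\frac{2}{v^2}\left(A+yA'\right),
\ee
and comparison with Eq.~(\ref{Leff}) at $y=1$ gives $a^2=A(1)$ and
$b=a^2+A'(1)$. An integration by parts yields
\be
u\equiv b-2a^2+1=A'(1)-\left[A(1)-A(0)\right]=\int_0^1 y\,A''(y)\,dy .
\label{u}
\ee
So $u$ vanishes at dimension-six order, and $u\ge0$ to all orders if $A$ is
convex.

Unlike $r$, the quantity $u$ is not invariant under Eq.~(\ref{scale}). Its
definition can be written $a^2(2-r)=1-u$. Together with Eq.~(\ref{mu}), this
gives our central relation,
\be
a^2=\frac{1-u}{2-r},\qquad
\B=1-\mu\,\frac{2-r}{1-u},\qquad
\frac{\Gamma_h}{\Gamma_{SM}}=\frac1\mu\left(\frac{1-u}{2-r}\right)^2 .
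\label{master}
\ee
For $r=1$ and $u=0$ it reduces to the formula $\B=1-\mu$ used in
Ref.~\cite{EGMT}. Since $\mu$ and $r$ are measured, any lower bound on $u$ gives
upper bounds on $a$, $\B$ and $\Gamma_h$. We fit two cases.

\begin{itemize}
\item Case I: $u=0$, so that $r=2-1/a^2$.

This holds at dimension-six order for any theory of the form (\ref{doublet}). It
is exact for linear $A$, as in the $SO(5)/SO(4)$ and $SO(4,1)/SO(4)$ cosets
\cite{CGMPR,AJM}. We will show that the upper limits found in this case apply to
every theory with $u\ge0$.

\item Case II: the SM plus $\xi\,(\partial_\mu|H|^2)^2/(2v^2)$, kept to all
orders in $\xi$.

This is the dimension-six operator that rescales all single-Higgs couplings
equally. Here $A=1/(1+\xi y)$, so $c=a$, $b=a^4$ and $u=(a^2-1)^2$. Pair
production then measures $r=a^2$ directly.
\end{itemize}

The two cases differ at dimension-eight order. Negative $u$ is also possible, and
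we consider it in Sections~\ref{nodoublet} and \ref{robust}.

\section{Data Treatment}\label{data}

All inputs are listed in Appendix~\ref{inputs}. We work from published central
values and intervals, and every number below can be reproduced from them by hand.

\subsection{Signal-Strength Data}

We take the plain average of the ATLAS and CMS inclusive signal strengths. For
any correlation between the two, the error on the average is at most the average
of their errors. Using the larger side of each error bar,
\be
\hat\mu=1.00,\qquad\sigma_\mu=0.054 .
\ee

The off-shell rate is proportional to $a^4$ and its interference with the
continuum to $a^2$, so the natural variable is
$a^2=\sqrt{\mu\,\Gamma_h/\Gamma_{SM}}$. For $\Gamma_{SM}=4.1$~MeV, the ATLAS
values $\Gamma_h=2.0,\ 3.6,\ 5.7$~MeV correspond to $a^2=0.70,\ 0.94,\ 1.18$. The
interval is symmetric in this variable, and we model it as a Gaussian,
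\be
a^2=0.94\pm0.24\qquad\text{(off-shell)}.
\label{off}
\ee
The error on $\mu$ contributes only $0.025$ here, and we neglect the resulting
correlation.

\subsection{Pair-Production Data}

The constraint on $\kappa_{2V}$ is driven by boosted $b\bar bb\bar b$ events in
VBF \cite{HH}. By Eq.~(\ref{yield}), their yield is $\mu^2$ times a quadratic
function of $r$ with its minimum close to the SM point. The data show no excess,
and we identify the minimum with the best fit, $\hat r=1.02$. The yield there is
negligible, since the limit on the SM-like VBF signal is 35 times the prediction.
The likelihood then depends only on
\be
w=\mu\,(r-\hat r),
\ee
and it can be read from the published scan, for which $\mu=1$. We use
$\chi^2_{hh}=w^2/\sigma_r^2$ with $\sigma_r=0.15$. This gives $68\%$ and $95\%$
intervals of $[0.87,1.17]$ and $[0.73,1.31]$, in agreement with the published
$[0.87,1.16]$ and $[0.73,1.3]$.

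The scan sets $\kappa_\lambda=1$ and keeps gluon-fusion pair production at its SM
value. Our baseline fits inherit both choices. They are approximations, and we
estimate their effect in Section~\ref{robust}.

Writing $x=a^2$, the global function is
\be
\chi^2(\mu,x)=\frac{(\mu-1)^2}{\sigma_\mu^2}+\mu^2t^2+p^2,\qquad
t=\frac{r(x)-1.02}{0.15},\qquad p=\frac{x-0.94}{0.24}.
\label{chi2}
\ee
Fits without the pair-production or the off-shell data set $t=0$ or $p=0$,
respectively.

\subsection{Electroweak Precision Data}

We leave EWPD out of the fit for the following reason. The leading logarithm in
$T$ is \cite{EGMT}
\be
\Delta T=\frac{3(a^2-1)}{8\pi\cos^2\theta_W}\log\frac{\Lambda}{m_h},\qquad
\Lambda=\frac{4\pi v}{\sqrt{|1-a^2|}} .
\ee
At the largest coupling allowed by our joint fit, $a^2=1.29$, this gives
$\Delta T=0.17$, or $\alpha\Delta T\simeq10^{-3}$. A local custodial-breaking term
of that size cancels it, and the shift in $S$ can be cancelled in the same way.
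Such terms change the Higgs couplings at the per-mille level. They can therefore
remove the EWPD bound on $a$ without affecting Eq.~(\ref{master}).

\section{Fit Results}\label{results}

\subsection{Status of the Higgs hypothesis}

Equation~(\ref{chi2}) is quadratic in $\mu$, and minimizing over it gives
\be
\chi^2(x)=\frac{t^2}{D}+p^2,\qquad D=1+\sigma_\mu^2t^2 .
\ee
The SM point has $\chi^2=(0.02/0.15)^2+(0.06/0.24)^2=0.08$, so the data show no
preference for a different normalization.

Table~\ref{tab68} gives the $\Delta\chi^2=1$ intervals. The width is obtained
from $\Gamma_h=\Gamma_{SM}\,x^2/\mu$, with the small error from $\mu$ added in
quadrature. As in the off-shell measurements, we do not impose $\B\ge0$ on these
intervals. On-shell data alone give a narrower interval than the off-shell input
in both cases. The joint fit shortens the interval from $3.7$~MeV to $2.1$~MeV.

\begin{table}[h]
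\setlength{\tabcolsep}{8pt}
\begin{tabular}{l|c|c|c}
\hline\hline
Data & Case & $a^2$ & $\Gamma_h$ [MeV]\\
\hline
$\mu$, off-shell \cite{ATLAS26} & -- & $0.94\pm0.24$ & $3.6^{+2.1}_{-1.6}$\\
$\mu$, $hh$ & I & $1.02^{+0.18}_{-0.14}$ & $4.3^{+1.7}_{-1.1}$\\
$\mu$, $hh$ & II & $1.02\pm0.15$ & $4.3^{+1.4}_{-1.2}$\\
$\mu$, $hh$, off-shell & I & $1.00^{+0.14}_{-0.11}$ & $4.1^{+1.2}_{-0.9}$\\
$\mu$, $hh$, off-shell & II & $1.00\pm0.13$ & $4.1^{+1.1}_{-1.0}$\\
\hline\hline
\end{tabular}
\caption{\it Absolute coupling and total width at $68\%$ C.L., for $c=a$ and free
$\B$.}
\label{tab68}
\end{table}

\subsection{BSM Implications}

\subsubsection{Implications for a non-standard width}

Every family we fit contains the SM, so $\chi^2_{min}\le0.08$, whether or not
$\B\ge0$ is imposed. The region $\Delta\chi^2\le3.84$ is therefore contained in
the region $\chi^2\le K\equiv3.92$, which we use for all $95\%$ C.L. limits.

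For on-shell data in Case I, $\B=1-(2-\hat r)\mu+w$ is linear in the two Gaussian
variables $\mu$ and $w$. Thus
\be
\B=0.02\pm\sqrt{0.15^2+(0.98\times0.054)^2}=0.02\pm0.16 ,
\label{linear}
\ee
with upper limit $0.335$. For the other fits we solve $\chi^2=K$ for the smallest
allowed $\mu$ at given $x$,
\be
\mu_-(x)=\frac{1-\sigma_\mu\sqrt{D\,(K-p^2)-t^2}}{D}.
\label{muminus}
\ee
The limit on $a$ is reached where the square root vanishes. The limits on $\B$
and $\Gamma_h/\Gamma_{SM}$ are the maxima over $x$ of $1-\mu_-/x$ and
$x^2/\mu_-$. Table~\ref{tab95} lists them, together with the positions of the
maxima.

\begin{table}[h]
\setlength{\tabcolsep}{6pt}
\begin{tabular}{l|c|c|c|c|c|c}
\hline\hline
Data & Case & $a$ & $\B$ & $\Gamma_h$ [MeV] & $(x,\mu_-)$ for $\B$
& $(x,\mu_-)$ for $\Gamma_h$\\
\hline
$\mu$, off-shell & -- & 1.19 & 0.31 & 8.3 & (1.39, 0.966) & (1.41, 0.984)\\
$\mu$, $hh$ & I & 1.21 & 0.33 & 9.0 & (1.45, 0.964) & (1.46, 0.972)\\
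$\mu$, $hh$ & II & 1.15 & 0.27 & 7.3 & (1.29, 0.945) & (1.31, 0.964)\\
$\mu$, $hh$, off-shell & I & {\bf 1.13} & {\bf 0.24} & {\bf 6.9}
& (1.26, 0.954) & (1.28, 0.973)\\
$\mu$, $hh$, off-shell & II & 1.12 & 0.22 & 6.5 & (1.22, 0.947) & (1.24, 0.969)\\
\hline\hline
\end{tabular}
\caption{\it Upper limits at $95\%$ C.L. for $c=a$. The first row is our
translation of the ATLAS measurement through Eq.~(\ref{off}), not a limit quoted
by the collaboration.}
\label{tab95}
\end{table}

The Case I limits hold for all $u\ge0$. At fixed $x$ one then has
$r=2-(1-u)/x\ge2-1/x$. For $x\ge1.021$ the right-hand side exceeds $\hat r$, so
$t^2$ and $\chi^2$ are at least as large as in Case I. For $x<1.021$, the first
term of Eq.~(\ref{chi2}) alone requires $\mu\ge0.893$. This gives $\B<0.13$ and
$\Gamma_h<4.8$~MeV, well inside the quoted limits. For any theory with $u\ge0$,
including every doublet theory with convex $A$, the joint fit therefore gives
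\be
a<1.13,\qquad \B<0.24,\qquad \Gamma_h<6.9\ {\rm MeV}\qquad(95\%\ {\rm C.L.}).
\label{main}
\ee
The second and third rows of Table~\ref{tab95} use only on-shell Higgs bosons.
For comparison, the on-shell limit from the diphoton line shape, which needs no
doublet hypothesis, is $92$~MeV \cite{Russell}.

\subsubsection{An independent fermion coupling}\label{freec}

The method does not rely on $c=a$. Choosing $k^2=1-\B$ in Eq.~(\ref{scale}) maps
any point to one with no new decays and the same rates. A published fit that
assumes SM decays therefore measures $\kappa_V^2=a^2(1-\B)$ and
$\kappa_F/\kappa_V=c/a$. In the formula for $\B$ in Eq.~(\ref{master}), $\mu$ is
replaced by $\kappa_V^2$. In the $b\bar bb\bar b$ yield (\ref{yield}), it is
replaced by the signal strength for VBF production with $h\to b\bar b$. That
signal strength is $\kappa_V^2/R$, where
\be
R=0.75+0.25\,a^2/c^2
\ee
and the coefficients are the fractions of the SM width that scale as $c^2$ and
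$a^2$. In Case I we obtain
\be
\B=1-(2-\hat r)\,\kappa_V^2+R\,w .
\ee
The ATLAS values $\kappa_V=1.035\pm0.031$ and $\kappa_F=0.95\pm0.05$
\cite{ATLAS22} give $\kappa_V^2=1.071\pm0.064$ and $R=1.05$. The error on $R$
enters only at second order, and we find $\B=-0.05\pm0.17$. The three-parameter
fit to $(a,c,\B)$ is thus almost as precise as Eq.~(\ref{linear}).

\subsubsection{Removing the doublet hypothesis}\label{nodoublet}

The quantity $u$ can itself be measured. The high-energy amplitude for
$V_LV_L\to V_LV_Lh$ is proportional to $a\,u$ \cite{BORT,CCLS}, as we recall in
Appendix~\ref{amp}. It is not homogeneous under Eq.~(\ref{scale}), because it
includes Higgs exchange between vector bosons. For $c=a$ the event yield is
proportional to $a^2u^2(1-\B)=\mu\,u^2$.

CMS has searched for this process and finds $0.40<\kappa_{2V}<1.60$ at $a=1$
\cite{VVH}, where $u=\kappa_{2V}-1$. At leading power in the energy this means
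$\sqrt\mu\,|u|<0.60$, and hence $1-u<1.635$ for $\mu\ge0.893$. Every quantity on
the right of Eq.~(\ref{master}) is then constrained by data. Combining this
extreme value of $u$ with the second row of Table~\ref{tab95} gives
\be
a\lesssim1.55,\qquad\B\lesssim0.6,\qquad\Gamma_h\lesssim24\ {\rm MeV}
\ee
for arbitrary $b$. These numbers are only indicative, since they neglect
subleading powers and such large couplings imply a low cut-off. They are also
weaker than the off-shell limits. They show that the hypothesis on $u$ can be
replaced by a measurement as the data improve.

\section{Studies of the Stability of the Limits}\label{robust}

Equations~(\ref{yield}) and (\ref{master}) are exact at leading electroweak
order, but the likelihood (\ref{chi2}) is approximate. We now vary its
ingredients one at a time and recompute the limit $\B<0.24$ from
Eq.~(\ref{muminus}). These variations are estimates of the systematic error, not
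rigorous bounds on it.

\emph{Trilinear coupling.} The contact and $s$-channel diagrams have the same
tensor structure, so ${\cal M}_3={\cal M}_2\,3m_h^2/(s-m_h^2)$ with $s=m_{hh}^2$.
Taking $\ell\ne1$ amounts to the replacement
\be
r\to r+(\ell-1)\,\frac{3m_h^2}{s-m_h^2}.
\ee
The last factor is $0.048$ at $m_{hh}=1$~TeV, towards the low end of the boosted
region. A potential proportional to $(\phi^2-v^2)^2$ gives $d_3=b/a$, that is
$\ell=r$, which slightly increases the signal. An independent self-coupling can
decrease it. The lower end of the published interval, $\ell=-0.71$, shifts $r$ by
$-0.08$ at 1~TeV. Allowing this shift at no cost in $\chi^2$, by setting
$\hat r=1.10$, gives $\B<0.27$ (at $x=1.32$).

\emph{Gluon fusion.} Fermion masses proportional to $\phi$ imply
$2c_2/c^2=r-1$. The triangle diagrams enter through the combination
$2c_2+3c\,d_3m_h^2/(s-m_h^2)$ \cite{GM}. The gluon-fusion signal is then $\mu^2$
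times that of the SM with
\be
\kappa_\lambda(s)=\ell+(r-1)\,\frac{s-m_h^2}{3m_h^2}.
\ee
For $\ell=1$ and $r=1.3$, this runs from $1.5$ to $3.2$ as $m_{hh}$ runs from 300
to 600~GeV. Both this range and the value $\kappa_\lambda=1$ lie within the
observed $68\%$ interval $[0.3,4.6]$. We therefore expect $\chi^2$ to change by
less than one unit. Raising $K$ by a full unit gives $\B<0.27$ (at $x=1.30$).

\emph{Downward fluctuation.} The observed $\kappa_{2V}$ interval is narrower than
the expected one, $[0.66,1.4]$, mainly because of a deficit of boosted events in
ATLAS \cite{HH}. Part of the gain in Table~\ref{tab68} is due to this. Taking
$\sigma_r=0.20$ reproduces the expected upper end and also covers the rounding of
the observed one. It gives $\B<0.26$ (at $x=1.30$).

\emph{Dimension-eight terms.} Reversing the sign of the Case II term, so that
$u=-(a^2-1)^2$, gives $r=4-x-2/x$. The joint limit becomes $\B<0.27$ (at
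$x=1.33$). In this case $r$ never exceeds $1.18$, so pair production alone gives
no useful limit. The on-shell results therefore depend on the hypothesis on $u$
much more than the joint results do.

Each variation leaves the joint limit below the off-shell value of $0.31$.

\emph{Range of validity.} Like the experimental interpretation of $\kappa_{2V}$,
we use Eq.~(\ref{Leff}) over the whole range of $m_{hh}$ probed. For $u=0$, the
largest partial wave in the scattering of $h$ and the Goldstone bosons is
$3(1-a^2)s/(32\pi v^2)$. At $a^2=1.29$ its modulus reaches one at
$\sqrt s=2.6$~TeV, so the margin is not large. New states that damp the amplitude
within the boosted region would weaken our limits, as light scalars can weaken
the off-shell limits \cite{Logan,SW}.

\section{Conclusions}\label{concl}

Single and double Higgs rates share a flat direction along which $b/a^2$ is
constant. For a doublet this ratio is tied to the absolute size of the Higgs
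couplings, so the existing measurement of $\kappa_{2V}$ also measures the total
width. The coupling fit and the width fit of Ref.~\cite{EGMT} can thus be carried
out together with on-shell data, without imposing $a\le1$ or using EWPD.

For the operator that rescales the couplings universally, this determination is
already more precise than the ATLAS off-shell one. For all theories with $u\ge0$,
combining the two lowers the $95\%$ C.L. limit on $\B$ from $0.31$ to $0.24$, and
that on $\Gamma_h$ from $8.3$ to $6.9$~MeV. Each of the variations we studied
moves the first limit by about $0.03$ or less. A fit by the collaborations with
the full likelihoods, floating $d_3$ and including $c_2$, would remove our
approximations to the data. Adding the $VVh$ searches to that fit would test the
hypothesis on $u$.

\appendix

\section{Data Used}\label{inputs}

\begin{center}
\begin{tabular}{l|c|c}
\hline\hline
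Quantity & Published result & Ref.\\
\hline
$\mu$, ATLAS & $0.990^{+0.053}_{-0.051}$ & \cite{ATLAS26}\\
$\mu$, CMS & $1.014^{+0.055}_{-0.053}$ & \cite{CMS26}\\
$\Gamma_h$, ATLAS & $3.6^{+2.1}_{-1.6}$ MeV & \cite{ATLAS26}\\
$\kappa_{2V}$ from $hh$ & $1.02^{+0.14}_{-0.15}$;\ \ $[0.73,1.3]$ at $95\%$ C.L.
& \cite{HH}\\
$\kappa_\lambda$ from $hh$ & $1.8^{+2.8}_{-1.5}$;\ \ $[-0.71,6.1]$ at $95\%$ C.L.
& \cite{HH}\\
VBF $hh$ signal strength & $<35$ at $95\%$ C.L. & \cite{HH}\\
$\kappa_{2V}$ from $VVh$ & $[0.40,1.60]$ at $95\%$ C.L. & \cite{VVH}\\
$\kappa_V,\ \kappa_F$, ATLAS & $1.035\pm0.031,\ \ 0.95\pm0.05$ & \cite{ATLAS22}\\
\hline\hline
\end{tabular}
\end{center}

Each scan of $\kappa_{2V}$ or $\kappa_\lambda$ fixes the other couplings to their
SM values. The last row overlaps in data with the first, and is used only in
Section~\ref{freec}, in place of $\mu$. We neglect systematic errors shared
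between the pair-production searches and the other inputs.

\section{The $V_LV_L\to V_LV_Lh$ Amplitude}\label{amp}

At high energy, Eq.~(\ref{Leff}) reduces to a sigma model with metric
$g=dh^2+v^2F^2d\Omega_3^2$. The sectional curvatures of planes orthogonal to the
$h$ direction, and of planes containing it, are \cite{AJM,CCLS}
\be
K_\pi=\frac{1-v^2F'^2}{v^2F^2},\qquad K_h=-\frac{F''}{F}.
\ee
In the vacuum $F'=a/v$ and $F''=(b-a^2)/v^2$, so $K_\pi-K_h=u/v^2$. With $n=dh$,
and $\wedge$ denoting the Kulkarni--Nomizu product, the Riemann tensor is
\be
{\cal R}=\tfrac12K_\pi\,g\wedge g+(K_h-K_\pi)\,g\wedge(n\otimes n).
\ee
In normal coordinates there is no cubic vertex, so the tree-level five-point
amplitude is a contact term linear in $\nabla{\cal R}$. The term in which the
derivative acts on $K_h-K_\pi$ has three factors of $n$ and requires three
external Higgs bosons. The remaining terms involve
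\be
K_\pi'=2\,\frac{F'}{F}\,(K_h-K_\pi),\qquad
(K_h-K_\pi)\,\nabla n=(K_h-K_\pi)\,\frac{F'}{F}\,(g-n\otimes n).
\ee
Both are proportional to $a\,u/v^3$ in the vacuum. Every amplitude with four
Goldstone bosons and one Higgs boson therefore carries this factor at order
$E^2$.

\begin{thebibliography}{99}
\bibitem{ATLAS26} ATLAS Collaboration, arXiv:2608.07332.
\bibitem{CMS26} CMS Collaboration, arXiv:2602.18611.
\bibitem{EGMT} J.~R.~Espinosa, C.~Grojean, M.~M\"uhlleitner and M.~Trott,
arXiv:1207.1717.
\bibitem{ATLASinv} ATLAS Collaboration, arXiv:2301.10731.
\bibitem{Duhrssen} M.~D\"uhrssen {\it et al.}, arXiv:hep-ph/0406323.
\bibitem{DL} B.~A.~Dobrescu and J.~D.~Lykken, arXiv:1210.3342.
\bibitem{ATLAS22} ATLAS Collaboration, Nature {\bf 607}, 52 (2022),
arXiv:2207.00092.
\bibitem{Gfitter} Y.~Fischer {\it et al.} (Gfitter Group), arXiv:2607.09861.
\bibitem{KP} N.~Kauer and G.~Passarino, arXiv:1206.4803.
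\bibitem{CM} F.~Caola and K.~Melnikov, arXiv:1307.4935.
\bibitem{CMS24} CMS Collaboration, arXiv:2409.13663.
\bibitem{CMSoff} CMS Collaboration, arXiv:2607.23352.
\bibitem{ES} C.~Englert and M.~Spannowsky, arXiv:1405.0285.
\bibitem{Logan} H.~E.~Logan, arXiv:1412.7577.
\bibitem{SW} P.~Stylianou and G.~Weiglein, arXiv:2603.05020.
\bibitem{HH} ATLAS and CMS Collaborations, Phys.\ Rev.\ Lett.\ {\bf 137}, 131803
(2026), arXiv:2602.23991.
\bibitem{CGMPR} R.~Contino, C.~Grojean, M.~Moretti, F.~Piccinini and R.~Rattazzi,
arXiv:1002.1011.
\bibitem{BCR} F.~Bishara, R.~Contino and J.~Rojo, arXiv:1611.03860.
\bibitem{SILH} G.~F.~Giudice, C.~Grojean, A.~Pomarol and R.~Rattazzi,
arXiv:hep-ph/0703164.
\bibitem{GLSS} R.~G\'omez-Ambrosio, F.~J.~Llanes-Estrada, A.~Salas-Bern\'ardez
and J.~J.~Sanz-Cillero, arXiv:2207.09848.
\bibitem{CE} J.~M.~Campbell and R.~K.~Ellis, arXiv:1502.02990.
\bibitem{HLRR} B.~Henning, D.~Lombardo, M.~Riembau and F.~Riva, arXiv:1812.09299.
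\bibitem{Azatov} A.~Azatov {\it et al.}, arXiv:2203.02418.
\bibitem{FM} M.~Forslund and P.~Meade, arXiv:2308.02633.
\bibitem{AJM} R.~Alonso, E.~E.~Jenkins and A.~V.~Manohar, arXiv:1511.00724 and
arXiv:1602.00706.
\bibitem{Russell} L.~Russell, for the ATLAS and CMS Collaborations,
arXiv:2606.05897.
\bibitem{BORT} A.~Belyaev, A.~C.~A.~Oliveira, R.~Rosenfeld and M.~C.~Thomas,
arXiv:1212.3860.
\bibitem{CCLS} T.~Cohen, N.~Craig, X.~Lu and D.~Sutherland, arXiv:2108.03240.
\bibitem{VVH} CMS Collaboration, arXiv:2604.24531. See also ATLAS Collaboration,
arXiv:2609.25153.
\bibitem{GM} R.~Gr\"ober and M.~M\"uhlleitner, arXiv:1012.1562.
\end{thebibliography}

\end{document}
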